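\documentclass[aip,pre,amsmath,amssymb,reprint]{revtex4-1}

\usepackage{bm}

\begin{document}

\title{Periodic orbits of conservative flows: What is left without the Jacobi identity?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An almost-Poisson bracket turns every function into an energy-conserving flow, whether or not the Jacobi identity holds. We fix such a bracket, in any finite dimension, and determine exactly which matrices are linearized return maps of periodic orbits of these flows. The only hypothesis is H\"ormander's condition, which holds on every leaf of an analytic bracket. There are three cases: a symplectic one, a contact one, and a third in which only the determinant is constrained. It follows that some flow has an attracting limit cycle if and only if the flows have no common invariant density. For constant rank, the Floquet multipliers are always paired if and only if the Jacobi identity holds after a rescaling of time.
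\end{abstract}

\maketitle

\textbf{
A conservative model with energy $H$ is often written in the form
$$
\frac{dF}{dt}=\{F,H\},
$$
with a bilinear, antisymmetric bracket obeying the Leibniz rule. Such a bracket is called almost-Poisson, and it is called Poisson if the Jacobi identity holds as well. Canonical Hamiltonian flows have two familiar features: their periodic orbits never attract, and the Floquet multipliers of these orbits come in pairs $\lambda$, $1/\lambda$. Neither feature follows from energy conservation. Which brackets keep them for every choice of $H$? When they are lost, does any weaker restriction on the stability of periodic orbits remain?}

Caligan and Chandre~\cite{cali16} observed numerically, for one flow in ${\mathbb R}^3$, that attractors appear when the Jacobi identity is broken, and concluded that the identity prevents them. The rigorous results closest to this question concern invariant measures. A bracket is called unimodular if all its flows preserve a common smooth positive density~\cite{wein97,fedo15}. Extending a theorem of Kozlov~\cite{kozl88}, Fedorov, Garc\'{\i}a-Naranjo and Marrero~\cite{fedo15} showed that, for linear brackets on vector bundles, a kinetic energy has an invariant volume exactly when the bracket is unimodular. Invariant measures exclude attractors, but the lack of a smooth positive one does not force a given flow to have an attractor~\cite{garc24}. Even Poisson brackets allow contraction across their symplectic leaves~\cite{ginz01,bizy16}, so the role of the Jacobi identity has to be examined inside a leaf. As for pairing, Wojtkowski and Liverani~\cite{wojt98} derived a shifted symmetry of the Lyapunov spectrum from a conformally symplectic structure, and such structures can carry attracting periodic orbits~\cite{arna26}. These works provide sufficient conditions for conservative behavior, and examples in which it fails.

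In this article we prove the converse statements, as consequences of a complete description of the linearized return maps allowed by a given bracket. To our knowledge both the description and the converses are new. Two ideas in the proof are borrowed. The Hessian of the perturbation serves as a control in proofs of Franks' lemma~\cite{riff12}, and holonomy groups have been studied through orbits of control systems in frame bundles~\cite{chit15}.

We work on a connected manifold $M$ of dimension $N\geq 3$, and all objects are smooth unless stated otherwise. We write $\{F,H\}=dF(X_H)$ and $X_H=\Lambda\,dH$, where $\Lambda:T^*M\to TM$ is antisymmetric. The image of $\Lambda_x$ is denoted by $D_x$. Its dimension, the rank, may depend on $x$. Throughout we assume \emph{H\"ormander's condition}: the fields $X_H$ and their iterated commutators span every tangent space.

This assumption amounts to working on one leaf. For an analytic bracket, Nagano's theorem~\cite{naga66} partitions phase space into immersed submanifolds whose tangent spaces are spanned by these commutators. The bracket restricts to each of them and satisfies the condition there. For a smooth bracket, the Frobenius theorem does the same on the dense open set where the span has locally constant dimension. Leaves of dimension at most two are automatically Poisson.

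The \emph{monodromy matrix} of a nonconstant periodic orbit of $X_H$ is the derivative of its first return map within the energy level. It has size $r=N-2$ and is defined up to conjugation. Its eigenvalues are the multipliers. We say that the bracket is of \emph{symplectic type} if $N=2n\geq 6$ and, near each point,
\begin{equation}
\label{eq:symp}
\{F,G\}\,\mu=dF\wedge dG\wedge\Omega^{n-1}
\end{equation}
for a volume form $\mu$ and a closed two-form $\Omega$. It is of \emph{contact type} if $N=2n+1\geq 5$ and, near each point,
\begin{equation}
\label{eq:cont}
\{F,G\}\,\mu=dF\wedge dG\wedge\theta\wedge(d\theta)^{n-1}
\end{equation}
for a volume form $\mu$ and a one-form $\theta$. Where $\Omega$ is nondegenerate, Eq.~(\ref{eq:symp}) is a Poisson bracket multiplied by a function, which only rescales time. Where $\theta$ is a contact form, Eq.~(\ref{eq:cont}) is the bivector part of a Jacobi bracket in the sense of Kirillov and Lichnerowicz~\cite{kiri76}. We denote the standard symplectic matrix by $J$.

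\medskip
\noindent\emph{Theorem. There is a subgroup $\Gamma$ of the multiplicative group ${\mathbb R}^*$ such that the monodromy matrices of all periodic orbits of all the fields $X_H$ are exactly the conjugates of the following matrices $A$.}

\emph{(i) For symplectic type, those with $A^TJA=cJ$ and $c\in\Gamma$.}

\emph{(ii) For contact type, those of the form}
$$
A=\begin{pmatrix}B&b\\0&c\end{pmatrix},\quad B^TJB=cJ,\quad b\in{\mathbb R}^{r-1},\quad c\in\Gamma.
$$

\emph{(iii) For every other bracket, all those with $\det A\in\Gamma$.}

\noindent\emph{Each of them is obtained with a compactly supported $H$. The bracket is unimodular if and only if $\Gamma\subset\{1,-1\}$. If some point has no unimodular neighborhood, as always happens for contact type, then $\Gamma$ contains all positive numbers.}

\medskip
\noindent\emph{Corollary 1. Some $X_H$ has a periodic orbit with all its multipliers in the open unit disk if and only if the bracket is not unimodular.}

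\medskip
\noindent\emph{Corollary 2. The multipliers of every periodic orbit of every $X_H$ are invariant under $\lambda\mapsto1/\lambda$ if and only if $N=2n$ and Eq.~(\ref{eq:symp}) holds on all of $M$ with a single closed form $\Omega$. For constant rank, this happens if and only if the bracket satisfies the Jacobi identity after multiplication by a positive function.}
\medskip

The proof attaches a matrix group ${\cal G}$ to the bracket, shows that each of its elements is a monodromy matrix, and then computes it.

We begin with the definition of ${\cal G}$. Let $E$ be the set of $e=(x,p)\in T^*M$ for which $v=\Lambda p$ is nonzero. H\"ormander's condition forbids $\Lambda_x=0$. The fiber $E_x$ is therefore the complement of a subspace of codimension at least two, and it is connected. Since $p(v)=0$, we can form the $r$-dimensional space
$$
W_e=\ker p/{\mathbb R}v.
$$
Let $P$ be the bundle over $E$ of frames $\xi=(e,w_1,\dots,w_r)$ of these spaces. Fix a torsion-free connection $\nabla$ on $M$. Along a trajectory of $X_H$, with $p=dH$ and $S=\nabla dH$, the motion and its linearization obey
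\begin{subequations}
\label{eq:lin}
\begin{align}
&\dot x=\Lambda p,\\
&\nabla_tp=S\Lambda p,\\
&\nabla_tw=(\nabla_w\Lambda)p+\Lambda Sw.
\end{align}
\end{subequations}
For any symmetric tensor $S$, these equations conserve $p(w)$ and admit the solution $w=v$. They thus define a vector field $Y_0+Y_S$ on $P$, with $Y_S$ linear in $S$. We choose finitely many tensor fields $S_1,\dots,S_m$ spanning the symmetric tensors at each point, and put $Y_j=Y_{S_j}$.

These fields project to $E$. There $Y_1,\dots,Y_m$ span the vertical directions, those tangent to $E_x$, because $Sv$ is an arbitrary covector. If $R_F$ is the vertical field that translates $p$ by $dF$, then $\hat X_F=[R_F,Y_0]$ projects onto $X_F$. Hence $Y_0,\dots,Y_m$ and their iterated commutators span $TE$.

Let $O\subset P$ be the set of points reached from one frame by following $Y_0,\dots,Y_m$ successively, forward or backward in time. By Sussmann's orbit theorem~\cite{suss73}, $O$ is an immersed submanifold whose tangent spaces are spanned by the push-forwards of the $Y_j$ by compositions of their flows. In particular all commutators are tangent to $O$. The same theorem shows that $E$ is a single orbit, so $O\to E$ is a surjective submersion. Changes of frame $\xi\mapsto\xi g$ commute with the $Y_j$, and we set
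$$
{\cal G}=\{g\in GL(r,{\mathbb R}):Og=O\}.
$$
The frames of $O$ above a given $e$ form one ${\cal G}$-orbit. Let ${\mathfrak g}$ be the set of matrices whose infinitesimal action on $P$ is tangent to $O$ at one point, and hence at all points. It is a Lie algebra normalized by ${\cal G}$, and $\exp{\mathfrak g}\subset{\cal G}$. The frames of $O$ identify it with a Lie algebra ${\mathfrak g}_e$ acting on $W_e$.

We shall use the following correspondence. A ${\cal G}$-invariant object on ${\mathbb R}^r$, such as a subspace or a line of forms, defines through the frames of $O$ a smooth field of objects on the spaces $W_e$. This field is preserved by the $Y_j$ and by all linearized flows. Conversely, take a smooth field of objects preserved by all linearized flows. Its expression in a frame has zero derivative along $Y_0+Y_S$ for every $S$, since the Hessian of $H$ at a point is arbitrary. This expression is then constant on $O$, and in particular ${\cal G}$-invariant.

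By Eqs.~(\ref{eq:lin}), every monodromy matrix, written in a frame of $O$, belongs to ${\cal G}$. Our first goal is the converse: \emph{every $g\in{\cal G}$ is a monodromy matrix}. Fix $\xi_0\in O$ and consider on $O$ the control system
\begin{equation}
\label{eq:ctrl}
\dot\xi=\sum_{j=0}^m u_j(t)Y_j(\xi),\qquad \xi(0)=\xi_0,
\end{equation}
with $u$ in the separable Banach space of $1$-periodic $C^3$ functions. The end-point map ${\cal E}(u)=\xi(1)$ is smooth on its open domain. Let ${\cal Z}$ be the Banach manifold of controls such that $u_0>0$, ${\cal E}(u)=\xi_0g$, and $d{\cal E}(u)$ is onto the tangent space of $O$.

To see that ${\cal Z}$ is not empty, we have to avoid running $Y_0$ backward. The involution $\iota$ that changes $p$ into $-p$ and keeps the frame reverses $Y_0$, so
\begin{equation}
\label{eq:rev}
\exp(-tY_0)=\iota\circ\exp(tY_0)\circ\iota.
\end{equation}
Given $\xi$, choose a covector $q$ with $q(v)=1$ and take $S=p\otimes p+q\otimes q$. Then $\Lambda S$ sends $v$ to $\Lambda q$ and $\Lambda q$ to $-v$, and it vanishes on $\ker p\cap\ker q\simeq W_e$. Consequently $\iota\xi=\exp(\pi Y_S)\xi$, and $S$ can be chosen to depend smoothly on $\xi$.

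Now take a composition of flows carrying $\xi_0$ to $\xi_0g$, and follow it by finitely many maps $h\circ\exp(s_iY_j)\circ h^{-1}$, each $h$ being a composition of flows. By the orbit theorem, they can be chosen so that the end point is a submersive function of $s$ at $s=0$. Split each factor $\exp(s_iY_0)$ as $\exp(-\kappa Y_0)\exp((\kappa+s_i)Y_0)$ with a small $\kappa>0$, and remove all negative times of $Y_0$ with Eq.~(\ref{eq:rev}). Running the resulting flows one after the other, with bump functions of $t$, gives a smooth family of periodic controls $u^s$ with $u_0^s\geq0$. We add a small positive constant to $u_0^s$ and readjust $s$ by the implicit function theorem. The result lies in ${\cal Z}$.

Each $u\in{\cal Z}$ gives a closed immersed curve $x(t)$ in $M$. To be an orbit of an autonomous field, this curve must have no double point, so we examine how far it can be moved within ${\cal Z}$. Let $D'_e$ be the span of $D_x$ and of the vectors $[X_H,X_F](x)$, where $dH_x=p$ and $F$ is arbitrary. We claim that for $0<t_1<t_2<1$,
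\begin{equation}
\label{eq:move}
\{(\delta x(t_1),\delta x(t_2)):\delta u\in T_u{\cal Z}\}\supset D'_{e(t_1)}\oplus D'_{e(t_2)}.
\end{equation}

Suppose that covectors $\ell_1,\ell_2$ make $\sum_i\ell_i(\delta x(t_i))$ vanish on $T_u{\cal Z}=\ker d{\cal E}$. By variation of constants, this functional equals
$$
\sum_{i=1}^2\sum_{j=0}^m\int_0^{t_i}\delta u_j(t)\,\psi_i(t)(Y_j)\,dt,
$$
where $\psi_i$ solves the adjoint linearized equation on $E$ and is the pull-back of $\ell_i$ at $t=t_i$. The functional also factors through $d{\cal E}$, so its integral kernel is $C^2$ on $(0,1)$. Hence $\psi_i(Y_j)$ vanishes at $t_i$ together with its first two derivatives, and the same is true of $\psi_i(R)$ for every vertical field $R$. Now
$$
\frac{d}{dt}\psi_i(R)=\sum_{j=0}^mu_j\,\psi_i([Y_j,R])
$$
for any field $R$ on $E$. For $j\geq1$, both $[Y_j,R_F]$ and $[Y_j,\hat X_F]$ are vertical. Since $u_0>0$, taking $R=R_F$ shows that $\psi_i(\hat X_F)$ and its derivative vanish at $t_i$. Taking $R=\hat X_F$ then shows that $\psi_i([Y_0,\hat X_F])$ vanishes at $t_i$. In coordinates, the $x$-component of $[Y_0,\hat X_F]$ is $\partial_vX_F-(\partial_{X_F}\Lambda)p$ modulo $D_x$, and so is $[X_H,X_F](x)$. Thus $\ell_i$ annihilates $D'_{e(t_i)}$, which proves Eq.~(\ref{eq:move}).

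Next we show that \emph{$\dim D'_e\geq3$ unless $x$ lies on one of countably many hypersurfaces transverse to $D$}. Cover $M$ by countably many charts in which $\{x^1,x^2\}\neq0$, and write $X_i=X_{x^i}$. Expand the fields $X_3,\dots,X_N$ and $[X_1,X_2]$ in the frame $(X_1,X_2,\partial_3,\dots,\partial_N)$, and call their last $N-2$ components the basic functions. The hypersurfaces are the sets
$$
\Sigma_f=\{f=0,\ X_f\neq0\},
$$
where $f$ is a basic function or one of its iterated derivatives along the $X_i$.

Let $x$ lie on none of them. A basic function that vanishes at $x$ is then flat, by which we mean that all these derivatives vanish at $x$. If all basic functions were flat, the fields whose last $N-2$ components are flat would form a module containing the $X_i$ and stable under commutation with them. This would contradict H\"ormander's condition. So either the rank at $x$ is at least four, and we are done, or the last components of all the $X_i$ are flat and $[X_1,X_2](x)\notin D_x$. In the second case write $v=aX_1+bX_2$. Modulo $D_x$ we find $[X_H,X_1]=-b[X_1,X_2]$ and $[X_H,X_2]=a[X_1,X_2]$, and one of these is nonzero.

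Consider now the triples $(u,t_1,t_2)$ with $u\in{\cal Z}$, $0<t_1<t_2<1$ and $x(t_1)=x(t_2)$. If $\dim D'_{e(t_2)}\geq3$, three components of $x(t_2)-x(t_1)$ have independent differentials by Eq.~(\ref{eq:move}). If the double point lies on $\Sigma_f$, the same holds for the first two components together with $f(x(t_1))$. By separability, all these triples lie in countably many $C^1$ submanifolds of codimension three. Likewise, the pairs $(u,t)$ with $0<t<1$ and $x(t)=x(0)$ lie in countably many submanifolds of codimension two. Each of these submanifolds projects to ${\cal Z}$ by a $C^1$ Fredholm map of index $-1$, whose image is meager by the Sard--Smale theorem~\cite{smal65}. Some $u\in{\cal Z}$ therefore gives an embedded closed curve.

Being embedded is an open condition. We may thus take $u$ smooth, by approximating it and restoring the end point with finitely many smooth variations. After a change of time we have $u_0=1$, and we put $S(t)=\sum_{j\geq1}u_jS_j$. For $z$ in a normal bundle of the curve, define
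$$
H(\exp_{x(t)}z)=p(t)(z)+\tfrac12S(t)(z,z),
$$
and cut $H$ off inside a tubular neighborhood. The relations $p(\dot x)=0$ and $\nabla_tp=S\dot x$ give $dH=p$ and $\nabla dH=S$ along the curve. The curve is then a periodic orbit of $X_H$, and its monodromy matrix is $g$.

It remains to compute ${\cal G}$, and we start by exhibiting elements of rank one in ${\mathfrak g}$. The dual of $W_e$ consists of the covectors $q$ with $q(v)=0$, modulo $p$. The map $\Lambda$ induces $\bar\Lambda:W_e^*\to W_e$, of rank $\dim D_x-2$, with image $C_e=(D_x\cap\ker p)/{\mathbb R}v$. For $S=q\otimes q$ with $q(v)=0$, the field $Y_S$ does not move $e$. Hence
\begin{equation}
\label{eq:r1}
\bar\Lambda q\otimes q\in{\mathfrak g}_e\quad\mbox{for all }q\in W_e^*.
\end{equation}
Given $w\neq0$, the covectors with $q(w)\neq0$ span $W_e^*$. Every nonzero ${\mathfrak g}_e$-invariant subspace therefore contains $C_e$.

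Equation~(\ref{eq:r1}) is empty when the rank is two. Suppose that the rank is two on an open set, and write $\Lambda p=p(X')X-p(X)X'$ there. Complete $X,X'$ to a local frame by $Z_1,\dots,Z_r$, and let $\vartheta=(\vartheta^1,\dots,\vartheta^r)$ be the last $r$ dual one-forms. Then $y=\vartheta(w)$ are coordinates on $W_e$, and the linearized flow reads $\dot y=d\vartheta(v,w)$. Writing $Zy=\sum_ky^kZ_k$ and using $p(w)=0$, we obtain
$$
\dot y=d\vartheta(\Lambda p,Zy)-p(Zy)\,a,\qquad a=d\vartheta(X,X').
$$
This does not involve $S$, so any motion of $p$ at fixed $x$ and $y$ is tangent to $O$. Take the commutator of $Y_0$ with the translation of $p$ by $\vartheta^k$. Up to a sign and a motion of $p$, it is the field $\dot y=y^ka$. Hence
\begin{equation}
\label{eq:r2}
a\otimes q\in{\mathfrak g}_e\quad\mbox{for all }q\in W_e^*.
\end{equation}

Call $x$ good if its rank is at least four, or if the rank is two near $x$ and $a(x)\neq0$. Good points are dense, because a plane field $D$ cannot be involutive on an open set. Above a good point, ${\mathfrak g}_e$ has an element of rank one, and all nonzero invariant subspaces contain a common nonzero vector. So ${\mathfrak g}$ has a smallest nonzero invariant subspace $U$. Being unique, $U$ is ${\cal G}$-invariant.

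We can now treat symplectic type. As $\Lambda$ never vanishes, $\Omega$ has rank at least $2n-2$. Where it is degenerate, $D=\ker\Omega$. This cannot happen on an open set, where $D$ would be involutive. Contracting $\Omega^n=nf\mu$ with $X_H$ gives $i_{X_H}\Omega=f\,dH$, first where $f\neq0$ and then everywhere. Two choices of $\Omega$ are thus proportional, and their ratio is locally constant since both are closed. The form $\Omega$ induces a nondegenerate form on each $W_e$. The linearized flows preserve it, because $L_{X_H}\Omega=df\wedge dH$. Hence ${\cal G}$ preserves a symplectic form up to a factor $c$. At a point where $f\neq0$, the elements (\ref{eq:r1}) span the symplectic Lie algebra. So ${\cal G}$ contains the kernel of $c$, which gives (i) with $\Gamma=c({\cal G})$.

For contact type, the same linear algebra applies to $d\theta$ on $V=\ker\theta$. Where this restriction is degenerate, $D$ is its kernel. On an open set, $D$ would then be the Cauchy characteristic distribution of $\theta$, which is involutive. So $\theta$ is a contact form on a dense set, on which $V=D$. It follows that $V$ is globally defined, that $D\subset V$, and that
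\begin{equation}
\label{eq:levi}
d\theta(\Lambda p,w)=f_\theta\,p(w)\quad\mbox{for all }p\mbox{ and all }w\in V,
\end{equation}
for some function $f_\theta$.

Equation~(\ref{eq:levi}) says that $L_{X_H}\theta-f_\theta\,dH$ is a multiple of $\theta$. On an energy level, the flow therefore multiplies $\theta$ by a function, and it multiplies the restriction of $d\theta$ to $\ker\theta$ by the same function. This gives the block form in (ii). At a contact point, $\bar\Lambda$ has kernel ${\mathbb R}\theta$ and image $\ker\theta\subset W_e$. The elements (\ref{eq:r1}) then span all block matrices with $B$ infinitesimally symplectic, $b$ arbitrary and last row zero. Again ${\cal G}$ contains the kernel of $c$, and (ii) follows.

To prove (iii), we show that \emph{the bracket is of one of these two types whenever ${\mathfrak g}$ does not contain ${\mathfrak{sl}}(r,{\mathbb R})$}. For any other bracket, ${\cal G}$ then contains $SL(r,{\mathbb R})$, and we take $\Gamma=\det{\cal G}$.

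Suppose first that $U\neq{\mathbb R}^r$. Let $U_e\subset W_e$ be the corresponding subspaces, $\tilde U_e\subset\ker p$ their preimages, and $V=\tilde U_e+D_x$. Since $U_e\supset C_e$, we have $V\cap\ker p=\tilde U_e$, so $3\leq\dim V=\dim U+2<N$. The flow of $Y_S$ acts on $T_xM$ by $\exp(t\Lambda S)$, which preserves every subspace containing $D_x$. These flows are transitive on $E_x$. Hence $V$ does not depend on $p$, and it is a smooth subbundle of $TM$.

Let $\theta$ be a local one-form vanishing on $V$. The invariance of $\tilde U_e$ gives $d\theta(\Lambda p,w)=0$ whenever $w\in V$ and $p(w)=0$. For fixed $w$, this expression is then a multiple of $p(w)$, and by linearity the factor does not depend on $w$. So Eq.~(\ref{eq:levi}) holds. If all the $f_\theta$ vanished on an open set, $V$ would be stable there under commutation with every $X_H$, contrary to H\"ormander's condition. On a dense open set, some $f_\theta$ is therefore nonzero. There Eq.~(\ref{eq:levi}) shows that $V=D$ and that $d\theta$ is nondegenerate on $V$. In particular $\dim V=2n\geq4$.

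Near such a point, complete $\theta$ to a basis of the annihilator of $V$ by forms $\beta_k$ with $f_{\beta_k}=0$. Then $d\beta_k$ vanishes on $V$, so $d\beta_k=\theta\wedge\gamma_k$ modulo the $\beta_l$. Differentiating and restricting to $V$ gives $d\theta\wedge\gamma_k=0$. As $d\theta$ has rank at least four on $V$, the form $\gamma_k$ vanishes on $V$. The common kernel of the $\beta_k$ is thus involutive, and it contains $D$. By H\"ormander's condition there is no $\beta_k$, that is, $N=2n+1$ and $V=\ker\theta$.

We saw that Eq.~(\ref{eq:levi}) makes the form induced by $d\theta$ on $U_e$ invariant up to a nonzero factor. Its rank is then constant on $E$, and equal to $2n-2$. So $\theta\wedge(d\theta)^{n-1}$ vanishes nowhere. The bivector it defines is proportional to $\Lambda$ on a dense set, and hence everywhere. The bracket is of contact type.

Suppose now that ${\mathfrak g}$ is irreducible. We use a theorem of Cartan, proved in Ref.~\cite{guil67}: an irreducible Lie subalgebra of ${\mathfrak{gl}}(r,{\mathbb C})$ of infinite type, in particular one containing an element of rank one, is ${\mathfrak{gl}}$, ${\mathfrak{sl}}$, ${\mathfrak{sp}}$ or ${\mathfrak{csp}}={\mathfrak{sp}}\oplus{\mathbb C}\,{\rm Id}$. A real map of rank one commutes with no complex structure, so the complexification of ${\mathfrak g}$ is irreducible. If ${\mathfrak g}\not\supset{\mathfrak{sl}}(r,{\mathbb R})$, it follows that $r\geq4$ and ${\mathfrak{sp}}(\sigma)\subset{\mathfrak g}\subset{\mathfrak{csp}}(\sigma)$ for a real symplectic form $\sigma$. The group ${\cal G}$ normalizes ${\mathfrak g}$, so it preserves ${\mathbb R}\sigma$. We obtain an invariant line ${\mathbb R}\sigma_e$ of forms on each $W_e$.

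For $r\geq4$, an element $a\otimes q$ of ${\mathfrak{csp}}(\sigma)$ with $a\neq0$ has $q$ proportional to $\sigma(a,\cdot)$. This excludes Eq.~(\ref{eq:r2}) with $a\neq0$. It also excludes a nonzero $\bar\Lambda$ with a nonzero kernel, since an element of the kernel can be added to $q$ in Eq.~(\ref{eq:r1}). So $\Lambda$ is invertible at all good points. On this dense open set, define $\omega$ by $i_{X_H}\omega=dH$. By Eq.~(\ref{eq:r1}), $\sigma_e$ is proportional to the form induced by $\omega$.

Since $L_{X_H}\omega=i_{X_H}d\omega$, the invariance of ${\mathbb R}\sigma_e$ gives $d\omega(v,w,w')=0$ whenever $w,w'\in\ker p$ and $\omega(w,w')=0$. In other words, $d\omega$ vanishes on isotropic three-planes. The three-forms with this property form a proper subspace, invariant under the symplectic group and containing all multiples of $\omega$. As the primitive three-forms are an irreducible complement of these multiples, we get $d\omega=\tau\wedge\omega$ for a one-form $\tau$. Then $d\tau\wedge\omega=0$, and $d\tau=0$ because $N\geq6$.

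To include the points where the rank drops, choose near any point one-forms $p,q$ with $q(\Lambda p)=1$. The tangent bundle splits into $\Pi={\rm span}(\Lambda p,\Lambda q)$ and $K=\ker p\cap\ker q\simeq W_{(x,p)}$. Accordingly $\Lambda=\Lambda_\Pi\oplus\bar\Lambda$, with $\Lambda_\Pi$ invertible. Let $\sigma$ be a smooth generator of the invariant line on $K$. By density, $\bar\Lambda=f\sigma^{-1}$ with $f$ smooth. The smooth two-form
$$
\Omega'=f\Lambda_\Pi^{-1}\oplus\sigma
$$
has rank at least $r$, and equals $f\omega$ at good points. There $d\Omega'=\tau'\wedge\Omega'$ with $\tau'$ closed. Wedging with $\Omega'$ is injective on one-forms at every point, so $\tau'$ extends to a smooth closed form, locally equal to $dh$. Then $\Omega=\exp(-h)\Omega'$ is closed. With $N=2n$, the form $\Omega^{n-1}$ vanishes nowhere and defines a bivector proportional to $\Lambda$. The bracket is of symplectic type, and (iii) is proved.

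We turn to the last assertions of the theorem. To a frame $\xi$ we associate the $N$-vector
$$
\nu(\xi)=v\wedge w_1\wedge\dots\wedge w_r\wedge w_0,\qquad p(w_0)=1,
$$
which does not depend on the choice of representatives. It satisfies $\nu(\xi g)=(\det g)\,\nu(\xi)$ and is carried along by the linearized flows. It is constant along $Y_S$, because $\Lambda S$ is traceless. An invariant density thus forces $\det g=\pm1$ on ${\cal G}$. Conversely, if $\det g=\pm1$ on ${\cal G}$, the restriction of $\nu$ to $O$ depends, up to sign, only on $x$. Its dual is an invariant density. In the same way, $\det g=1$ on ${\cal G}$ if and only if there is an invariant volume form. In cases (i) and (ii) the determinant is $c^{n-1}$ and $c^n$, respectively, so unimodularity always means $\Gamma\subset\{1,-1\}$.

If $\Gamma$ misses a positive number, then ${\mathfrak g}$ is traceless. The fibers of the submersion $O\to M$ have tangent spaces spanned by ${\mathfrak g}$ and $Y_1,\dots,Y_m$, so $\nu$ depends only on $x$ near any frame of $O$. For the dual local volume form, ${\rm div}X_H(x)$ vanishes when $dH_x$ lies in an open set. By antisymmetry of $\Lambda$, this divergence is a linear function of $dH_x$, so it vanishes for all $H$. Every point then has a unimodular neighborhood. For contact type, invariance of $\rho\mu$ would require $d(\rho\,\theta\wedge(d\theta)^{n-1})=0$. Wedging with $\theta$ would give $\theta\wedge(d\theta)^n=0$ on an open set, which we have excluded. This completes the proof of the theorem.

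For Corollary 1, unimodularity gives $|\det A|=1$, so the multipliers cannot all lie in the open unit disk. Otherwise $\Gamma$ contains some $c\in(0,1)$. In the three cases we then take $A=\sqrt c\,{\rm Id}$, $A={\rm diag}(\sqrt c\,{\rm Id},c)$ and $A=c^{1/r}{\rm Id}$. The resulting limit cycle is hyperbolic in its energy level, so it survives small changes of the energy, of $H$ and of the bracket. The theorem also applies to any connected open subset of $M$. Such cycles therefore exist inside every neighborhood of a point that has no unimodular neighborhood.

For Corollary 2, unpaired spectra occur in case (ii), and in case (iii) when $r\geq3$. They also occur for $r=1$, by Eq.~(\ref{eq:r2}). There remain case (i) and $N=4$, where the matrices ${\rm diag}(cs\,{\rm Id},s^{-1}{\rm Id})$ show that pairing requires $\Gamma=\{1\}$. For $N=4$, we then have an invariant volume form $\mu$. It determines $\Omega$ through Eq.~(\ref{eq:symp}), and its invariance reads $d\Omega=0$. In case (i), ${\cal G}$ fixes a form, which gives a global invariant field $\sigma_e$. Each local $\Omega$ induces a constant multiple of $\sigma_e$, and after normalization these local forms agree. Conversely, a global $\Omega$ is preserved by the return maps, which are thus symplectic. Finally, suppose that the rank is constant. Then Eq.~(\ref{eq:symp}) forces $\Omega$ to be nondegenerate everywhere, and $\Lambda/|f|$ is Poisson. In the other direction, if a positive multiple of $\Lambda$ is Poisson, then $D$ is involutive and equals $TM$. The inverse of that multiple is the required $\Omega$.

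As an illustration, take the bracket ${\bm\alpha}\cdot\nabla F\times\nabla G$ in ${\mathbb R}^3$, with $\nabla$ now the usual gradient. On a ball where the Jacobi identity fails at every point, that is, ${\bm\alpha}\cdot\nabla\times{\bm\alpha}\neq0$, H\"ormander's condition holds and Eq.~(\ref{eq:r2}) gives ${\mathfrak g}={\mathbb R}$. Every positive number is then the multiplier of a periodic orbit inside this ball. For the field of Ref.~\cite{cali16},
$$
{\bm\alpha}=(\cos x,\cos y,\sin z+\varepsilon\cos y),
$$
we conclude that for every $\varepsilon\neq0$, every open set contains an attracting limit cycle of some $X_H$.

The existence of an attractor for the particular energy $H=\cos(x+y+z)$ used there can be checked directly. At $\varepsilon=0$, the point $(7\pi/12,7\pi/12,-11\pi/12)$ is a nondegenerate maximum of the Casimir invariant $\sin x+\sin y-\cos z$ on the plane $x+y+z=\pi/4$. It is thus a center, and it continues to an equilibrium for small $\varepsilon$. The trace of the linearization in the plane is ${\rm div}X_H=-\varepsilon\sin y\,\sin(\pi/4)$. The equilibrium is therefore an attracting focus for small $\varepsilon>0$.

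In higher dimension, the failure of the Jacobi identity need not produce attractors. Consider the bracket of a charged particle with position ${\bm x}$ and velocity ${\bm y}$,
$$
\{x_i,x_j\}=0,\quad\{x_i,y_j\}=\delta_{ij},\quad\{y_i,y_j\}=\epsilon_{ijk}B_k({\bm x}),
$$
which violates the identity when $\nabla\cdot{\bm B}\not\equiv0$~\cite{heni20}. All its flows preserve the standard volume form, so $\Gamma=\{1\}$. Here $d\omega=\pm(\nabla\cdot{\bm B})\,dx_1\wedge dx_2\wedge dx_3$ and $d\omega\wedge\omega=0$. A relation $d\omega=\tau\wedge\omega$ would force $\tau=0$, so the bracket falls under case (iii). With any nonzero smooth density of magnetic charge, the monodromy matrices are exactly the elements of $SL(4,{\mathbb R})$. No periodic orbit attracts, yet pairing is entirely lost.

Constant rank cannot be dropped from the last sentence of Corollary 2. On ${\mathbb R}^6$, let $\{x_1,x_2\}=1$ and $\{x_3,x_4\}=\{x_5,x_6\}=x_1$, the other independent brackets being zero. H\"ormander's condition holds, and so does Eq.~(\ref{eq:symp}) with
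$$
\Omega=x_1\,dx_1\wedge dx_2+dx_3\wedge dx_4+dx_5\wedge dx_6.
$$
All multipliers are paired. However, the rank changes along trajectories of $X_{x_2}$, so no positive multiple of this bracket is Poisson.

To summarize, on a leaf the two features of Hamiltonian flows have different origins. The absence of attracting limit cycles is equivalent to the existence of a common invariant density. The pairing of multipliers is what detects the Jacobi identity, up to a rescaling of time when the rank is constant. Apart from the symplectic and contact types, the bracket restricts the monodromy only through its determinant. These statements concern the family of all energies for a fixed finite-dimensional bracket. They do not decide whether one prescribed energy has an attractor, and they do not cover the infinite-dimensional brackets of fluid and plasma models.

\end{document}
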